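\documentclass[10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\A}{\boldsymbol{A}}
\newcommand{\B}{\boldsymbol{B}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\D}{\boldsymbol{D}}
\newcommand{\PP}{\boldsymbol{P}}
\newcommand{\T}{\boldsymbol{T}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sol}{\operatorname{Sol}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Right adjoints through generic solutions]{Right adjoints between generalized quasi-varieties through generic solutions}
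\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Adjoint functor, Generalized quasi-variety, Matrix power, Presentation, Contextual translation}

\begin{abstract}
Moraschini characterized the right adjoints between generalized quasi-varieties in terms of matrix powers and compatible sets of equations. We derive both directions of his theorem from one elementary fact: every system of equations has a generic solution. The argument also shows that a single compatible equation always suffices.
\end{abstract}

\maketitle

This paper gives a short, self-contained proof of Moraschini's decomposition theorem \cite[Theorem 5.1]{Mo18} (Theorem \ref{Thm:Main} below). The theorem concerns two constructions. The \emph{matrix power} $\A^{[\kappa]}$ is the set $A^{\kappa}$ with all the operations whose coordinates are given by terms of $\A$. The algebra $\theta_{\LL}(\D)$ is the set of solutions in $\D$ of some equations $\theta$ in one variable, with a family $\LL$ of operations under which this set is closed. The theorem states that the functors $\A \mapsto \theta_{\LL}(\A^{[\kappa]})$ between generalized quasi-varieties are right adjoints, and that up to natural isomorphism there are no other non-trivial ones. It is modelled on McKenzie's description of category equivalences \cite{Mc96}.

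The original proof obtains left adjoints from the adjoint functor theorem for locally presentable categories \cite{AdRo94}. In the other direction, it turns an adjunction into a translation between equational consequences, turns the translation back into a functor, and compares this functor with the given one. Our proof uses no limits, colimits or translations. Its only tool is the generic solution of a system of equations, that is, the tuple of generators of the algebra that the system presents (Lemma \ref{Lem:Generic}). A homomorphism into $\theta_{\LL}(\A^{[\kappa]})$ is a solution in $\A$ of a fixed system, and the generic solution of that system gives the left adjoint (Theorem \ref{Thm:Left}). Conversely, the universe of a right adjoint is a solution set, and applying an operation once, to a generic tuple, gives terms that define it everywhere (Theorem \ref{Thm:Right}).

The underlying ideas are classical. The link between adjoints, representability, and generators and relations is due to Freyd \cite{Fr66}; see also \cite[Chapter 10]{Be15} and \cite{PoPo20}. It has a counterpart for relational structures in \cite{Pu70} (see also \cite{HJO25}). Evaluation at a generic tuple is the argument of the Yoneda lemma, and Lemma \ref{Lem:K} is the usual relativization of axioms. The choice of the algebra $\PP$ and the system $\Theta$ in Section \ref{Sec:Right} follows \cite[Section 4]{Mo18}. Our contribution is a direct route from these ideas to the full theorem, which also yields a slightly sharper statement. Remark \ref{Rem:Compare} lists the steps that it removes.

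\section{Preliminaries on equations and solutions}

Languages are sets of finitary operation symbols, and $\LL_{\Y}$ is the language of a class of algebras $\Y$. As in \cite{Mo18}, the empty algebra is admitted when there are no constants. A \emph{generalized quasi-equation} is an implication whose premises form a set of equations and whose conclusion is an equation. The models of a class of such implications form a \emph{prevariety}. A prevariety is a \emph{generalized quasi-variety} if it has a set of such axioms, and a \emph{quasi-variety} if moreover each axiom has finitely many premises. We regard classes of algebras as categories, with all homomorphisms as arrows.

From category theory we need only the pointwise form of the definition of an adjunction \cite[Section IV.1]{ML98}. A functor $\G \colon \Y \to \X$ is a \emph{right adjoint} when for each $\B \in \X$ there are $\F(\B) \in \Y$ and bijections
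\[
\hom(\B, \G(\A)) \cong \hom(\F(\B), \A)
\]
natural in $\A \in \Y$. It is \emph{trivial} if every $\G(\A)$ has exactly one element.

A \emph{system} over a set of variables $V$ is a set $\Sigma$ of equations with variables in $V$. We write $\Sol_{\Sigma}(\A) \subseteq A^{V}$ for its set of solutions in $\A$. A homomorphism $h \colon \A \to \A'$ sends a solution $a$ to the solution $h \circ a$. Naturality of maps between solution sets always refers to this action.

\begin{Definition}
A solution $c$ of $\Sigma$ in an algebra $\C \in \Y$ is \emph{generic} for $\Y$ if its entries generate $\C$ and every solution of $\Sigma$ in an algebra $\A \in \Y$ has the form $h \circ c$ for some homomorphism $h \colon \C \to \A$.
\end{Definition}

A homomorphism is determined by its values on generators. So for generic $c$ the map $h \mapsto h \circ c$ is a bijection
\begin{equation}\label{Eq:Rep}
\hom(\C, \A) \cong \Sol_{\Sigma}(\A),
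\end{equation}
natural in $\A \in \Y$. The next lemma is the standard fact that presentations define algebras and that algebras have presentations.

\begin{Lemma}\label{Lem:Generic}
Let $\Y$ be a prevariety.
\begin{enumerate}[\normalfont 1.]
\item Every system $\Sigma$ in the language of $\Y$ has a generic solution.
\item If the entries of $p \in P^{V}$ generate $\PP \in \Y$, then $p$ is a generic solution of the system of all equations over $V$ that it satisfies.
\end{enumerate}
\end{Lemma}

\begin{proof}
1. For terms over the variables $V$ of the system, put $s \equiv t$ when every solution of $\Sigma$ in every member of $\Y$ satisfies $s \approx t$. This is a congruence of the term algebra. Let $\C$ be the quotient and $c(x) \coloneqq x/{\equiv}$. Then $c$ solves $\Sigma$ and its entries generate $\C$. Each solution $a$ in an algebra $\A \in \Y$ defines a homomorphism $h_{a}(t/{\equiv}) \coloneqq t^{\A}(a)$ with $h_{a} \circ c = a$.

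To see that $\C \in \Y$, take an assignment in $\C$ satisfying the premises of an axiom of $\Y$. Its image under any $h_{a}$ satisfies the premises, and hence the conclusion. The maps $h_{a}$ separate the elements of $\C$ by the definition of $\equiv$, so the assignment itself satisfies the conclusion.

2. If $a \in A^{V}$ satisfies all the equations that $p$ does, then $t^{\PP}(p) \mapsto t^{\A}(a)$ is a well-defined homomorphism $\PP \to \A$ taking $p$ to $a$.
\end{proof}

\section{The two constructions}

We recall the constructions of \cite[Section 2]{Mo18}. Fix a cardinal $\kappa > 0$ and write $\vec{x} = \langle x^{i} : i < \kappa \rangle$ for a $\kappa$-sequence of distinct variables.

\begin{Definition}
The $n$-ary symbols of the language $\LL_{\Y}^{\kappa}$ are the sequences $\langle t_{i} : i < \kappa \rangle$ of $\LL_{\Y}$-terms with variables among $\vec{x}_{1}, \dots, \vec{x}_{n}$. The \emph{matrix power} $\A^{[\kappa]}$ of $\A \in \Y$ has universe $A^{\kappa}$ and interprets such a symbol as
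\[
(a_{1}, \dots, a_{n}) \longmapsto \langle t_{i}^{\A}(a_{1}, \dots, a_{n}) : i < \kappa \rangle.
\]
The class of isomorphic copies of these algebras is $\Y^{[\kappa]}$.
\end{Definition}

Homomorphisms preserve terms, so $h^{[\kappa]}(a) \coloneqq h \circ a$ makes $[\kappa]$ a functor.

An equation in a matrix power can be read one coordinate at a time. Indeed, by induction on an $\LL_{\Y}^{\kappa}$-term $s$, the $i$-th coordinate of its value is given by an $\LL_{\Y}$-term $s^{i}$, independent of $\A$, in the coordinates of its arguments. For a system $\Sigma$ over $V$ in $\LL_{\Y}^{\kappa}$, let $\Sigma^{\flat}$ be the system over $V \times \kappa$ of all $s^{i} \approx t^{i}$ with $s \approx t$ in $\Sigma$ and $i < \kappa$. Identifying $(A^{\kappa})^{V}$ with $A^{V \times \kappa}$, we get
\begin{equation}\label{Eq:Flat}
\Sol_{\Sigma}(\A^{[\kappa]}) = \Sol_{\Sigma^{\flat}}(\A).
\end{equation}

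For the second construction, let $\theta$ be a system in one variable in a language $\mathscr{M}$. Let $\LL = \langle \tau(f) : f \in \LL_{\X} \rangle$ be a family of symbols of $\mathscr{M}$, where $\tau(f)$ has the arity of $f$.\footnote{The indexing says how an algebra with operations $\LL$ is read as an algebra of the type of $\X$. As in \cite[Section 3]{Mo18}, the map $\tau$ need not be injective.}

\begin{Definition}
The system $\theta$ is \emph{compatible} with $\LL$ in an $\mathscr{M}$-algebra $\D$ if $\Sol_{\theta}(\D)$ is closed under every $\tau(f)$, constants included. In this case $\theta_{\LL}(\D)$ is the $\LL_{\X}$-algebra on $\Sol_{\theta}(\D)$ in which $f$ is the restriction of $\tau(f)$. Compatibility in a class means compatibility in each of its members.
\end{Definition}

On such a class $\theta_{\LL}$ is a functor, acting on homomorphisms by restriction.

\begin{Example}[\textsf{Units}]\label{Exa:Units}
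Let $\A$ be a monoid, $\kappa = 2$, and let $\theta$ consist of the equation $\langle x^{0}x^{1}, x^{1}x^{0} \rangle \approx \langle 1, 1 \rangle$. Let $\tau$ send the product, inverse and identity of groups to
\[
\langle x_{1}^{0}x_{2}^{0},\, x_{2}^{1}x_{1}^{1} \rangle, \qquad \langle x_{1}^{1}, x_{1}^{0} \rangle, \qquad \langle 1, 1 \rangle.
\]
Then $\theta_{\LL}(\A^{[2]})$ is the group of units of $\A$, each unit being listed with its inverse.
\qed
\end{Example}

There is a largest class that $\theta_{\LL}$ maps into $\X$, and its axioms can be written down.

\begin{Lemma}\label{Lem:K}
Let $\X$ be a generalized quasi-variety, and let $\K$ be the class of $\mathscr{M}$-algebras $\D$ in which $\theta$ is compatible with $\LL$ and $\theta_{\LL}(\D) \in \X$. Then $\K$ is a generalized quasi-variety. It is a quasi-variety if $\X$ is one and $\theta$ is finite.
\end{Lemma}

\begin{proof}
Compatibility is expressed by the implications from $\theta(x_{1}) \cup \dots \cup \theta(x_{n})$ to each equation of $\theta(\tau(f)(x_{1}, \dots, x_{n}))$, for $f \in \LL_{\X}$ of arity $n$. Given compatibility, $\theta_{\LL}(\D)$ satisfies an axiom of $\X$ exactly when $\D$ satisfies the implication obtained by replacing every $f$ with $\tau(f)$ and adding the premises $\theta(x)$ for every variable $x$ of the axiom. All these implications form a set, and each is finite if $\theta$ and the axioms of $\X$ are.
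\end{proof}

\section{From equations to right adjoints}

The left adjoint comes from writing down what it means to be a homomorphism.

\begin{Theorem}\label{Thm:Left}
Let $\X$ and $\Y$ be prevarieties. Suppose that $\theta$ is compatible with $\LL$ in $\Y^{[\kappa]}$ and that $\G \coloneqq \theta_{\LL} \circ [\kappa]$ maps $\Y$ into $\X$. Then $\G \colon \Y \to \X$ is a right adjoint.
\end{Theorem}

\begin{proof}
Fix $\B \in \X$ and take a variable $x_{b}$ for each $b \in B$. Let $\Sigma$ be the system in $\LL_{\Y}^{\kappa}$ consisting of
\[
\theta(x_{b}) \qquad \text{and} \qquad \tau(f)(x_{b_{1}}, \dots, x_{b_{n}}) \approx x_{f^{\B}(b_{1}, \dots, b_{n})}
\]
for all $n$-ary $f \in \LL_{\X}$, $n \geq 0$, and all $b, b_{1}, \dots, b_{n} \in B$. For a map $B \to A^{\kappa}$, the equations on the left say that its values lie in $\G(\A)$, and those on the right say that it preserves the operations. Let $\F(\B) \in \Y$ be the algebra carrying a generic solution of $\Sigma^{\flat}$. By (\ref{Eq:Flat}) and (\ref{Eq:Rep}),
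\[
\hom(\B, \G(\A)) = \Sol_{\Sigma}(\A^{[\kappa]}) = \Sol_{\Sigma^{\flat}}(\A) \cong \hom(\F(\B), \A).
\]
This is natural in $\A \in \Y$, since a homomorphism $h \colon \A \to \A'$ acts on each of the first three sets by applying $h$ to all coordinates.
\end{proof}

\section{From right adjoints to equations}\label{Sec:Right}

For the converse, we first turn the universe of $\G(\A)$ into a solution set. We then find formulas for the operations that this set already carries.

\begin{Theorem}\label{Thm:Right}
Let $\G \colon \Y \to \X$ be a non-trivial right adjoint between prevarieties. There are a cardinal $\kappa > 0$, a family $\LL$ of symbols of $\LL_{\Y}^{\kappa}$, and a system $\theta$ consisting of one equation, such that $\theta$ is compatible with $\LL$ in $\Y^{[\kappa]}$ and $\G \cong \theta_{\LL} \circ [\kappa]$.
\end{Theorem}

\begin{proof}
\emph{The universe.} Let $\T$ be the free algebra of $\X$ on one generator, given by Lemma \ref{Lem:Generic} for the empty system in one variable, and let $\PP \coloneqq \F(\T)$. As sets,
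\[
\G(\A) \cong \hom(\T, \G(\A)) \cong \hom(\PP, \A),
\]
naturally in $\A$. If $\PP$ were empty, the last set would always be a singleton and $\G$ would be trivial. So we can choose an infinite cardinal $\kappa \geq |\LL_{\Y}|$ and a surjection $p \colon \kappa \to P$. Let $\Theta(\vec{x})$ be the system of all equations satisfied by $p$. By Lemma \ref{Lem:Generic}.2 and (\ref{Eq:Rep}), we have $\hom(\PP, \A) \cong \Sol_{\Theta}(\A)$ naturally in $\A$. Transporting the operations of $\G(\A)$ along these bijections replaces $\G$ by a naturally isomorphic functor. Thus we may assume that
\begin{equation}\label{Eq:Normal}
\G(\A) \text{ has universe } \Sol_{\Theta}(\A) \subseteq A^{\kappa} \qquad \text{and} \qquad \G(h)(a) = h \circ a.
\end{equation}
There are only $\kappa$ terms in the variables $\vec{x}$, so we can list $\Theta$ as $\{ \varepsilon_{i} \approx \delta_{i} : i < \kappa \}$. The sequences $\varepsilon \coloneqq \langle \varepsilon_{i} : i < \kappa \rangle$ and $\delta \coloneqq \langle \delta_{i} : i < \kappa \rangle$ are unary symbols of $\LL_{\Y}^{\kappa}$. For $\theta \coloneqq \{ \varepsilon(x) \approx \delta(x) \}$, the set $\Sol_{\theta}(\A^{[\kappa]})$ is the universe of $\G(\A)$.

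\emph{The operations.} Let $f \in \LL_{\X}$ have arity $n \geq 0$. The solutions of the system $\Theta(\vec{x}_{1}) \cup \dots \cup \Theta(\vec{x}_{n})$ in $\A$ are the $n$-tuples of elements of $\G(\A)$. Let $(c_{1}, \dots, c_{n})$ be a generic solution, in $\C \in \Y$. Then $f^{\G(\C)}(c_{1}, \dots, c_{n})$ is an element of $C^{\kappa}$. Since the entries of $c_{1}, \dots, c_{n}$ generate $\C$, each of its coordinates is the value of a term at $c_{1}, \dots, c_{n}$. These terms form an $n$-ary symbol $\tau(f)$ of $\LL_{\Y}^{\kappa}$ with
\[
f^{\G(\C)}(c_{1}, \dots, c_{n}) = \tau(f)^{\C^{[\kappa]}}(c_{1}, \dots, c_{n}).
\]
Given $\A \in \Y$ and $a_{1}, \dots, a_{n} \in \G(\A)$, genericity provides a homomorphism $h \colon \C \to \A$ with $h \circ c_{m} = a_{m}$ for all $m$. Compose both sides of the last display with $h$. On the left this applies the homomorphism $\G(h)$, by (\ref{Eq:Normal}), and on the right it applies the homomorphism $h^{[\kappa]}$. Therefore
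\[
f^{\G(\A)}(a_{1}, \dots, a_{n}) = \tau(f)^{\A^{[\kappa]}}(a_{1}, \dots, a_{n}).
\]
Hence $\theta$ is compatible with $\LL \coloneqq \langle \tau(f) : f \in \LL_{\X} \rangle$ in $\A^{[\kappa]}$, and $\G(\A) = \theta_{\LL}(\A^{[\kappa]})$. The two functors agree on arrows by (\ref{Eq:Normal}).
\end{proof}

\section{The decomposition theorem}

Items 1 and 2 below are \cite[Theorem 5.1]{Mo18}. The last sentence is a by-product of the proof.

\begin{Theorem}[Moraschini]\label{Thm:Main}
The following hold for all generalized quasi-varieties $\X$ and $\Y$.
\begin{enumerate}[\normalfont 1.]
\item Each non-trivial right adjoint $\G \colon \Y \to \X$ is naturally isomorphic to a composite
\[
\Y \xrightarrow{\ [\kappa]\ } \K \xrightarrow{\ \theta_{\LL}\ } \X,
\]
where $\K$ is a generalized quasi-variety in which $\theta$ is compatible with $\LL$.
\item If $\theta$ is compatible with $\LL$ in $\Y^{[\kappa]}$ and $\theta_{\LL} \circ [\kappa]$ maps $\Y$ into $\X$, then this functor is a right adjoint.
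\end{enumerate}
In item 1 we can take $\theta$ to be a single equation, and $\K$ to be a quasi-variety whenever $\X$ is one.
\end{Theorem}

\begin{proof}
1. Take $\kappa$, $\LL$ and the single equation $\theta$ from Theorem \ref{Thm:Right}, and take $\K$ from Lemma \ref{Lem:K} with $\mathscr{M} = \LL_{\Y}^{\kappa}$. By its definition, $\K$ contains $\Y^{[\kappa]}$, the system $\theta$ is compatible with $\LL$ in $\K$, and $\theta_{\LL}$ maps $\K$ into $\X$. The same lemma gives the last sentence.

2. This is Theorem \ref{Thm:Left}.
\end{proof}

The two factors are themselves right adjoints, again by Theorem \ref{Thm:Left}. For $[\kappa] \colon \Y \to \K$, use the empty system and all the symbols of $\LL_{\Y}^{\kappa}$. For $\theta_{\LL} \colon \K \to \X$, use exponent $1$.

\begin{Remark}
The correspondence with translations \cite[Theorems 3.5 and 4.3]{Mo18} can now be read off. Consider a pair $\langle \tau, \Theta \rangle$, where $\tau \colon \LL_{\X} \to \LL_{\Y}^{\kappa}$ preserves arities and $\Theta$ is a system over $\vec{x}$. The two conditions that define a \emph{contextual translation} \cite[Definition 3.2]{Mo18} say that, for all $\A \in \Y$, the set $\Sol_{\Theta}(\A)$ is closed under every $\tau(f)$ and the resulting algebra satisfies all the generalized quasi-equations valid in $\X$. The second requirement means that this algebra lies in $\X$. Hence the pair built in Theorem \ref{Thm:Right} is a contextual translation. Conversely, given such a pair, regard each side of each equation of $\Theta$ as a constant $\kappa$-sequence of terms. This gives a system $\theta$ with $\Sol_{\theta}(\A^{[\kappa]}) = \Sol_{\Theta}(\A)$, and Theorem \ref{Thm:Left} yields a right adjoint.
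\qed
\end{Remark}

\begin{Remark}\label{Rem:Compare}
Three parts of the proof in \cite{Mo18} have been removed.

First, left adjoints are obtained there from local presentability, the Ad\'amek--Rosick\'y theorem, and the preservation of limits and of sufficiently directed colimits by each factor. A presentation of the left adjoint is deduced afterwards \cite[Corollary 5.2]{Mo18}. In Theorem \ref{Thm:Left} a presentation is the whole proof.

Second, $\tau$ is constructed there by lifting arrows between copowers to free algebras. One must then show that it respects the consequence relation of $\X$, using the preservation of coequalizers, and compare the resulting functor with $\G$ through three natural isomorphisms. After (\ref{Eq:Normal}) none of this is needed: the solution set already is an algebra in $\X$, and the two functors are equal.

Third, $\K$ is there generated by $\Y^{[\kappa]}$, and one must check that compatibility and the inclusion into $\X$ persist in the generated class. Here they are the definition of $\K$.

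The argument is also more direct than one through Freyd's theorem \cite{Fr66}. That route needs the cocompleteness of $\Y$, a coalgebra structure on $\PP$, and a colimit construction of the left adjoint, after which the co-operations must still be converted into terms and $\K$ must still be found. Lemma \ref{Lem:Generic} supplies the left adjoint and the terms without these intermediate objects.
\qed
\end{Remark}

\end{document}
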